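\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}

\title{Large Deviations Effects in Indifference Pricing: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

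\begin{abstract}
We give a short proof of the results of Robertson and Spiliopoulos on exponential indifference prices and optimal purchase quantities in semi-complete markets whose hedging errors vanish according to a large deviations principle. The price formula follows from Jensen's inequality and the replication of one explicit claim. Two elementary bounds on the price then give its limiting behavior for all three regimes of position size, and the growth rate of optimal positions follows by comparing the optimal quantity with zero and with its double. The proof does not use Varadhan's lemma, the theory of minimal entropy martingale measures, or subdifferential calculus, and its hypotheses are slightly weaker than the original ones.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The purpose of this paper is to prove by elementary means the main results of Robertson and Spiliopoulos \cite{RS}. These are the description of limiting indifference prices in \cite[Propositions 4.4 and 4.5]{RS} and of the size of optimal positions in \cite[Proposition 4.8]{RS}. We start from the assumptions on the market, and do not rely on any result of \cite{RS}.

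The financial question is how to value a claim which can be hedged almost, but not quite, perfectly. For a few units of the claim the residual risk is negligible. However, an investor who is quoted a favorable price will buy until this risk matters again, and her valuation then depends on rare failures of the hedge. Indifference pricing, which goes back to \cite{HN}, gives a way to measure this effect, and optimal static positions in a claim are studied in \cite{IJS}. The effect can be computed in the semi-complete markets of Becherer \cite{Be}, for claims $B=D+Y$ in which $D$ can be replicated at some cost $d$ and $Y$ is independent of the traded assets.

In \cite{RS} there is a sequence of such markets, and the hedging errors $Y_n$ tend to zero according to a large deviations principle (LDP) with scaling $r_n$ and rate function $I$. Let $p^n(q)$ be the price per unit of $q$ units for an exponential investor with risk aversion $a$. It is shown there that $p^n(q_n)-d^n\to0$ if $q_n/r_n\to0$, while under a moment condition
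\[
\frac{q_n}{r_n}\to l\in(0,\infty)\quad\Longrightarrow\quad p^n(q_n)-d^n\to\inf_{y\in\R}\Big(y+\frac{I(y)}{al}\Big).
\]
Further statements cover short positions, infinite limits, and positions much larger than $r_n$. It is also shown that optimal positions are of exact order $r_n$ when the quoted price stays away from $d^n$, within a range determined by $I$.

The closest later work known to us is that of Anthropelos, Robertson and Spiliopoulos \cite{ARS}, who deduce the size of optimal positions in general markets from the behavior of prices. We take that order of argument from them. Their theorems assume that $p^n(lr_n)$ converges, for small $l$, to a function which is continuous at $0$. Here, the corresponding property of $p^n(lr_n)-d^n$ is part of what must be proved.

The argument has three parts, which we now describe together with what they replace.
\begin{enumerate}[(1)]
\item \emph{The price formula.} One has $p(q)=d+\hat p(q)$, where $\hat p(q)=-(aq)^{-1}\log E[e^{-aqY}]$. The derivation in \cite[Appendix A]{RS} uses the structure of the minimal entropy measure \cite{Fr,GR} to construct the optimal strategy. To show that the strategy is allowable, it uses stability under concatenation, a uniform integrability lemma from \cite{KS}, and Doob's inequality. We observe that every martingale measure gives the same \emph{conditional} expectations to a replicable claim. Hence all replicating strategies are allowable, and it is enough to write down the optimal terminal wealth.

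\item \emph{Limiting prices.} For $q>0$ and $z\in\R$ we have
\begin{equation}\label{eq:intro}
z-\int_0^\infty e^{aqv}\,\PP[Y\le z-v]\,dv\ \le\ \hat p(q)\ \le\ z-\frac1{aq}\log\PP[Y<z],
\end{equation}
and the definition of the LDP can be inserted directly. The left side has no factor $1/q$, so $l=0$ is treated together with $l>0$. The right side needs no moment condition, so $l=\infty$ and the infinite limits are treated together with the finite ones. This replaces Varadhan's lemma, the monotonicity, continuity and subsequence arguments of \cite[Appendix C]{RS}, and the study of the maximizers of $\eps y-I(y)$ in \cite[Lemmas D.2 and D.3]{RS}.

\item \emph{Optimal quantities.} If $\hat q>0$ is the best quantity to buy at the price $\tilde p$, then
\[
2p(2\hat q)-p(\hat q)\le\tilde p\le p(\hat q).
\]
Given the limiting prices, the first inequality excludes $\hat q_n/r_n\to0$ and the second excludes $\hat q_n/r_n\to\infty$. This replaces the analysis of tilted means and subdifferentials in \cite[Lemma D.4]{RS}.
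\end{enumerate}

The individual tools are classical. Part (1) combines the martingale method for complete markets (see \cite{KLS}) with the easy inequality of exponential duality (see \cite{DGRSSS}). The replication of bounded claims is already used to compare martingale measures in \cite[Lemma A.1]{RS}, where that comparison is attributed to \cite[Lemma 4.3]{Be}. The upper bound in \eqref{eq:intro} is Chernoff's inequality, and the lower bound starts from the inequality behind the optimized certainty equivalent of Ben-Tal and Teboulle \cite{BT}. Using a single event for one estimate, and a finite cover and a tail bound for the other, follows the usual proof of Varadhan's lemma \cite[Section 4.3]{DZ}. For general connections between that lemma and risk measures, see \cite{KZ}.

Section \ref{S:fixed} describes a single market and states the facts we need about it. Section \ref{S:limit} passes to a sequence of markets, states the two main results, and proves the one on optimal quantities. The remaining proofs are in Appendices \ref{A:fixed} and \ref{A:limit}.

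\section{A Fixed Semi-Complete Market}\label{S:fixed}

We use the model of \cite[Section 2]{RS}. The statements of this section are proved in Appendix \ref{A:fixed}. Fix a complete probability space $(\Omega,\cF,\PP)$ and a horizon $T<\infty$, and let the interest rate be zero. Expectation under $\PP$ is written $E$.

\begin{assumption}\label{as:filt}
The investor's filtration is $\FF=\GG\vee\HH$, where $\GG$ and $\HH$ satisfy the usual conditions and $\cG_T$, $\cH_T$ are independent under $\PP$.
\end{assumption}

\begin{assumption}\label{as:mkt}
The vector $S$ of asset prices is a locally bounded $(\PP,\GG)$-semimartingale with the following properties.
\begin{enumerate}[(1)]
\item Exactly one probability $\QQ_0\sim\PP$ on $\cG_T$ makes $S$ a $\GG$-local martingale and has finite relative entropy. We write $Z=d\QQ_0/d\PP|_{\cG_T}$ and $h=E[Z\log Z]<\infty$.
\item Each $\xi\in L^1(\cG_T,\QQ_0)$ is the terminal value of a $(\QQ_0,\GG)$-martingale $x+\int_0^\cdot\Delta\,dS$, where $x\in\R$ and $\Delta$ is $\GG$-predictable and $S$-integrable. We say that $\Delta$ replicates $\xi$.
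\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:claim}
The claim is $B=D+Y$, where $D\in L^1(\cG_T,\QQ_0)$, $Y$ is $\cH_T$-measurable, and $\Lambda(\lambda)=\log E[e^{\lambda Y}]$ is finite for all $\lambda\in\R$. We write $d=E^{\QQ_0}[D]$.
\end{assumption}

In \cite{RS} it is further assumed that $D\in L^{1+\eps}(\QQ_0)$ for some $\eps>0$. We will not need this.

Two standard facts about stochastic integrals are used. The first is part of the setup in \cite{RS}. Under Assumption \ref{as:filt}, $\FF$ satisfies the usual conditions, $S$ is an $\FF$-semimartingale, and a stochastic integral against $S$ in $\GG$ exists and is unchanged in $\FF$ (see \cite[Proposition 8]{Ja}), as well as under any equivalent measure. The second is that a stochastic integral against a local martingale is a local martingale if it is bounded below by a constant \cite[Corollaire 3.5]{AS}. In particular, it is a martingale if it is bounded.

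\subsection{Optimal Investment and the Indifference Price}

Let $\cM$ be the set of probabilities $\QQ\sim\PP$ on $\cF_T$ under which $S$ is an $\FF$-local martingale, and let $\tM$ consist of those with $E^{\QQ}[\log(d\QQ/d\PP)]<\infty$. An $\FF$-predictable, $S$-integrable process $\Delta$ is \emph{allowable}, written $\Delta\in\mathcal A$, if $\int_0^\cdot\Delta\,dS$ is a $(\QQ,\FF)$-supermartingale for every $\QQ\in\tM$. For risk aversion $a>0$, initial capital $x$ and $q$ units of the claim, set
\[
u(x,q)=\sup_{\Delta\in\mathcal A}E\Big[-\frac1a e^{-a(X^\Delta_T+qB)}\Big];\qquad X^\Delta=x+\int_0^\cdot\Delta\,dS.
\]
For $q\ne0$, the indifference price $p(q)$ is the solution of $u(x-qp(q),q)=u(x,0)$.

\begin{proposition}\label{P:price}
Let Assumptions \ref{as:filt}, \ref{as:mkt} and \ref{as:claim} hold. For all $x,q\in\R$ the supremum above is attained, and
\begin{equation}\label{eq:value}
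u(x,q)=-\frac1a\exp\big(\Lambda(-aq)-a(x+qd)-h\big).
\end{equation}
Consequently, for $q\neq0$,
\begin{equation}\label{eq:price}
p(q)=d+\hat p(q);\qquad \hat p(q)=-\frac1{aq}\Lambda(-aq).
\end{equation}
\end{proposition}

We extend the prices continuously to $q=0$ by setting $\hat p(0)=E[Y]$ and $p(0)=d+E[Y]$. The next lemma bounds them in terms of the lower tail of $Y$.

\begin{lemma}\label{L:bounds}
Let Assumption \ref{as:claim} hold. For every $z\in\R$,
\begin{align}
\hat p(q)&\le z-\frac1{aq}\log\PP[Y<z], && q>0;\label{eq:upper}\\
\hat p(q)&\ge z-\int_0^\infty e^{aqv}\,\PP[Y\le z-v]\,dv, && q\ge0.\label{eq:lower}
\end{align}
\end{lemma}

\subsection{Arbitrage Free Prices and Optimal Quantities}

The interval of arbitrage free prices is $(\underline b,\bar b)$, where $\underline b$ and $\bar b$ are the infimum and supremum of $E^{\QQ}[B]$ over the $\QQ\in\cM$ for which this expectation is defined. An \emph{optimal quantity} at the unit price $\tilde p$ is a maximizer of $q\mapsto u(x-q\tilde p,q)$.

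\begin{proposition}\label{P:quantity}
Let Assumptions \ref{as:filt}, \ref{as:mkt} and \ref{as:claim} hold. Then $\underline b=d+\essinf Y$ and $\bar b=d+\esssup Y$. Each $\tilde p\in(\underline b,\bar b)$ has a unique optimal quantity $\hat q$, which does not depend on $x$. If moreover $\tilde p<p(0)$, then $\hat q>0$ and
\begin{equation}\label{eq:sandwich}
2\hat p(2\hat q)-\hat p(\hat q)\ \le\ \tilde p-d\ \le\ \hat p(\hat q).
\end{equation}
\end{proposition}

\section{Limiting Prices and Optimal Quantities under an LDP}\label{S:limit}

We now let the market depend on $n$, keeping the risk aversion $a$ fixed.

\begin{assumption}\label{as:seq}
For each $n\in\mathbb N$ there are a market on a space $(\Omega^n,\cF^n,\PP^n)$ and a claim $B_n=D_n+Y_n$ which satisfy Assumptions \ref{as:filt}, \ref{as:mkt} and \ref{as:claim}.
\end{assumption}

The objects of Section \ref{S:fixed} are accordingly written $E^n$, $d^n$, $\Lambda_n$, $p^n$, $\hat p^n=p^n-d^n$, $\underline b_n$ and $\bar b_n$.

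\begin{definition}\label{D:ldp}
The sequence $(Y_n)$ satisfies the LDP with scaling $r_n\to\infty$ and good rate function $I:\R\to[0,\infty]$ if the sets $\{I\le s\}$, $s<\infty$, are compact and, for all open $G$ and closed $F$ in $\R$,
\[
\liminf_{n\to\infty}\frac1{r_n}\log\PP^n[Y_n\in G]\ge-\inf_GI;\qquad
\limsup_{n\to\infty}\frac1{r_n}\log\PP^n[Y_n\in F]\le-\inf_FI.
\]
\end{definition}

By compactness of its level sets, $I$ attains its infimum on every non-empty closed set.

\begin{assumption}\label{as:ldp}
The sequence $(Y_n)$ satisfies the LDP with scaling $r_n$ and a good rate function $I$ such that $I(y)=0$ if and only if $y=0$. For some $\delta>0$, $\limsup_n r_n^{-1}\Lambda_n(\pm\delta r_n)<\infty$.
\end{assumption}

\subsection{Limiting Indifference Prices}

As in \cite{RS}, let $\underline M$ and $\bar M$ be the infimum and supremum of the first of the sets
\[
\Big\{M\in\R:\ \limsup_{n\to\infty}\frac1{r_n}\Lambda_n(Mr_n)<\infty\Big\},\qquad
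\Big\{M\in\R:\ \sup_{y\in\R}\big(My-I(y)\big)<\infty\Big\},
\]
and let $M_*$ and $M^*$ be those of the second. Thus $\underline M<0<\bar M$ and $M_*\le0\le M^*$. With the convention $1/(\pm\infty)=0$, define
\begin{equation}\label{eq:pi}
\pi(l)=\begin{cases}
\inf\{y+I(y)/(al):\ I(y)<\infty\}, & 0<l\le\infty,\\
0, & l=0,\\
\sup\{y+I(y)/(al):\ I(y)<\infty\}, & -\infty\le l<0.
\end{cases}
\end{equation}
Since $I\ge0=I(0)$, the function $\pi$ is non-positive and non-increasing on $(0,\infty]$.

\begin{proposition}\label{P:limit}
Let Assumptions \ref{as:seq} and \ref{as:ldp} hold, and let $q_n/r_n\to l\in[-\infty,\infty]$.
\begin{enumerate}[(1)]
\item If $-\bar M/a<l<-\underline M/a$, then $\pi(l)$ is finite and $p^n(q_n)-d^n\to\pi(l)$.
\item If $l>0$, then $\limsup_n(p^n(q_n)-d^n)\le\pi(l)\le0$. If $l<0$, then $\liminf_n(p^n(q_n)-d^n)\ge\pi(l)\ge0$.
\item If $l>-M_*/a$, then $p^n(q_n)-d^n\to-\infty$. If $l<-M^*/a$, then $p^n(q_n)-d^n\to\infty$.
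\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{A:limit}.

\begin{remark}
Proposition \ref{P:limit} contains every case of \cite[Proposition 4.5]{RS}, and hence also \cite[Proposition 4.4]{RS}, which is the special case $\underline M=-\infty$, $\bar M=\infty$. Regime 1 there is part (1) with $l=0$. Regime 2 consists of parts (1) and (3) with $0<|l|<\infty$. Regime 3 consists of parts (2) and (3) with $l=\pm\infty$, because
\[
\pi(\infty)=\inf\{y:I(y)<\infty\};\qquad\pi(-\infty)=\sup\{y:I(y)<\infty\}.
\]
The conditions $\underline M=-\infty$ and $\bar M=\infty$, under which these last two bounds are stated in \cite{RS}, are not needed.
\end{remark}

\begin{remark}[Symmetry]\label{R:sym}
The assumptions are preserved when $B_n$ is replaced by $-B_n$. This turns $I(y)$ into $I(-y)$, $\hat p^n(q)$ into $-\hat p^n(-q)$, $\pi(l)$ into $-\pi(-l)$, and $(\underline M,\bar M,M_*,M^*)$ into $(-\bar M,-\underline M,-M^*,-M_*)$. The optimal quantity of $-B_n$ at the price $-\tilde p$ is minus that of $B_n$ at $\tilde p$. Statements about short positions therefore follow from those about long positions.
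\end{remark}

\subsection{The Size of Optimal Quantities}

The second main result follows from the cases $l=0$ and $l=\infty$ of the first.

\begin{proposition}\label{P:size}
Let Assumptions \ref{as:seq} and \ref{as:ldp} hold. Suppose that $\tilde p^n\in(\underline b_n,\bar b_n)$ for all large $n$ and that $\tilde p^n-d^n\to c\in\R$. Let $\hat q_n$ be the optimal quantity at the price $\tilde p^n$.
\begin{enumerate}[(1)]
\item If $c<0$, then $\liminf_n\hat q_n/r_n>0$. If also $I(y)<\infty$ for some $y<c$, then $\limsup_n\hat q_n/r_n<\infty$.
\item If $c>0$, then $\limsup_n\hat q_n/r_n<0$. If also $I(y)<\infty$ for some $y>c$, then $\liminf_n\hat q_n/r_n>-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry it suffices to prove (1). Proposition \ref{P:limit}(1) gives $\hat p^n(0)\to0>c$, so $\tilde p^n<p^n(0)$ for large $n$. By Proposition \ref{P:quantity}, for large $n$ we have $\hat q_n>0$ and
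\[
2\hat p^n(2\hat q_n)-\hat p^n(\hat q_n)\ \le\ \tilde p^n-d^n\ \le\ \hat p^n(\hat q_n).
\]
Our assumptions pass to subsequences. If $\hat q_n/r_n\to0$ along a subsequence, the left inequality and Proposition \ref{P:limit}(1) give $0\le c$, which is false. If $\hat q_n/r_n\to\infty$ along a subsequence, the right inequality and Proposition \ref{P:limit}(2) give $c\le\pi(\infty)$, which means that $I(y)=\infty$ for every $y<c$.
\end{proof}

\begin{remark}
In \cite[Proposition 4.8]{RS} one has $\tilde p^n=d^n+c$, where $c$ lies strictly between $\lim_n\essinf Y_n$ and $\lim_n\esssup Y_n$, both limits being assumed to exist. By Proposition \ref{P:quantity} such prices belong to $(\underline b_n,\bar b_n)$ for large $n$. Thus that result is contained in Proposition \ref{P:size}.
\end{remark}

\appendix

\section{Proofs for Section \ref{S:fixed}}\label{A:fixed}

Assumptions \ref{as:filt}, \ref{as:mkt} and \ref{as:claim} are in force in this appendix. We need one lemma.

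\begin{lemma}\label{L:allow}
Every $\QQ\in\cM$ agrees with $\QQ_0$ on $\cG_T$ and satisfies
\begin{equation}\label{eq:cond}
E^{\QQ}[\xi\,|\,\cF_t]=E^{\QQ_0}[\xi\,|\,\cG_t];\qquad \xi\in L^1(\cG_T,\QQ_0),\quad t\le T.
\end{equation}
In particular, every replicating strategy is allowable.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:cond} is the wealth $x+\int_0^t\Delta\,dS$ of a strategy replicating $\xi$. If $\xi$ is bounded, this wealth is a bounded stochastic integral against the $(\QQ,\FF)$-local martingale $S$, hence a $(\QQ,\FF)$-martingale. This gives \eqref{eq:cond} for bounded $\xi$. It also gives $E^{\QQ}[\xi]=x=E^{\QQ_0}[\xi]$, so $\QQ=\QQ_0$ on $\cG_T$. Both sides of \eqref{eq:cond} are therefore contractions from $L^1(\cG_T,\QQ_0)$ into $L^1(\QQ)$, and the identity extends to all $\xi$ by density. It says that every replicating wealth process is a $(\QQ,\FF)$-martingale.
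\end{proof}

\begin{proof}[Proof of Proposition \ref{P:price}]
Since $h<\infty$ and $Z\log Z\ge-1/e$, we have $\log Z\in L^1(\QQ_0)$, with mean $h$. Define $\QQ_q$ on $\cF_T$ by
\[
\frac{d\QQ_q}{d\PP}=Z\,e^{-aqY-\Lambda(-aq)}.
\]
This is the product of a positive $\cG_T$-measurable density and a positive $\cH_T$-measurable density. Hence $\QQ_q\sim\PP$ is a probability extending $\QQ_0$, under which $\cG_T$ and $\cH_T$ remain independent. Adjoining an independent filtration preserves martingales, and so by stopping it preserves local martingales. Thus $\QQ_q\in\cM$. As $\log Z$ and $Y$ are $\QQ_q$-integrable, $\QQ_q\in\tM$.

Let $\Delta\in\mathcal A$. Then $X^\Delta_T\in L^1(\QQ_q)$ and $E^{\QQ_q}[X_T^\Delta]\le x$, so Jensen's inequality yields
\begin{equation}\label{eq:jensen}
E\big[e^{-a(X^\Delta_T+qB)}\big]
=e^{\Lambda(-aq)}\,E^{\QQ_q}\big[e^{-a(X^\Delta_T+qD)-\log Z}\big]
\ge e^{\Lambda(-aq)-a(x+qd)-h}.
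\end{equation}
Equality holds if $X^\Delta_T$ equals
\[
\xi=x+q(d-D)+\frac1a(h-\log Z).
\]
Now $\xi\in L^1(\cG_T,\QQ_0)$ and $E^{\QQ_0}[\xi]=x$. So $\xi$ is replicated from the capital $x$, by a strategy which is allowable by Lemma \ref{L:allow}. This proves \eqref{eq:value}. Substituting \eqref{eq:value} into $u(x-qp(q),q)=u(x,0)$ gives \eqref{eq:price}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bounds}]
For $q>0$ we have
\[
z-\hat p(q)=\frac1{aq}\log E\big[e^{aq(z-Y)}\big].
\]
The bound $e^{aq(z-Y)}\ge1_{\{Y<z\}}$ gives \eqref{eq:upper}. The bound $\log s\le s-1$ gives
\[
z-\hat p(q)\le E\Big[\int_0^{z-Y}e^{aqv}\,dv\Big],
\]
which also holds, with equality, for $q=0$. Replacing $z-Y$ by its positive part and applying Tonelli's theorem gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:quantity}]
Suppose that $\essinf Y<\tilde p-d<\esssup Y$, so that $W=d+Y-\tilde p$ takes each sign with positive probability. By Proposition \ref{P:price},
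\[
u(x-q\tilde p,q)=u(x,0)\,g(q);\qquad g(q)=E\big[e^{-aqW}\big]=e^{-aq(p(q)-\tilde p)}.
\]
The function $g$ is finite, smooth and strictly convex, and it tends to $\infty$ as $q\to\pm\infty$. It thus has a unique minimizer $\hat q$, which is the unique optimal quantity because $u(x,0)<0$. If $\tilde p<p(0)$, then $g'(0)=a(\tilde p-p(0))<0$, so $\hat q>0$. Taking logarithms in $g(\hat q)\le g(2\hat q)$ and in $g(\hat q)\le g(0)$, and dividing by $a\hat q$, then gives \eqref{eq:sandwich}.

It remains to identify $\underline b$ and $\bar b$. For each $\tilde p$ with $\essinf Y<\tilde p-d<\esssup Y$, the equation $g'(\hat q)=0$ says that $E^{\QQ_{\hat q}}[B]=\tilde p$. Conversely, for $\QQ\in\cM$, Lemma \ref{L:allow} gives $E^{\QQ}[B]=d+E^{\QQ}[Y]$ whenever either side is defined, and this lies between $d+\essinf Y$ and $d+\esssup Y$.
\end{proof}

\section{Proof of Proposition \ref{P:limit}}\label{A:limit}

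\begin{proof}
By Remark \ref{R:sym} we may assume that $l\ge0$. Recall that $\hat p^n=p^n-d^n$.

\smallskip
(Upper bound) Let $l\in(0,\infty]$. Take $y$ with $I(y)<\infty$ and any $z>y$. By \eqref{eq:upper} and the LDP for the open set $(-\infty,z)$,
\[
\limsup_{n\to\infty}\hat p^n(q_n)\le z+\limsup_{n\to\infty}\frac{r_n}{aq_n}\Big(-\frac1{r_n}\log\PP^n[Y_n<z]\Big)\le z+\frac{I(y)}{al}.
\]
Letting $z\downarrow y$ and taking the infimum over $y$ proves (2). If $l>-M_*/a$, choose $l'\in(-M_*/a,l)$. Then $\sup_y(-al'y-I(y))=\infty$ by the definition of $M_*$. Hence $\pi(l)\le\pi(l')=-\infty$, and (3) follows from (2).

\smallskip
(Lower bound) Let $0\le l<-\underline M/a$, and suppose that $q_n\ge0$ for large $n$. We show that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\hat p^n(q_n)\ge\pi(l)>-\infty.
\end{equation}
By the definition of $\underline M$, there are $m>al$ and $C>0$ such that $\Lambda_n(-mr_n)\le Cr_n$ for large $n$. Part (2), applied to the positions $mr_n/a$, gives $-C/m\le\pi(m/a)\le\pi(l)\le0$. Now fix $w<\pi(l)$ and $\eps>0$. By \eqref{eq:lower} with $z=w-\eps$, \eqref{eq:liminf} will follow if
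\[
\int_0^\infty f_n(v)\,dv\to0;\qquad f_n(v)=e^{aq_nv}\,\PP^n[Y_n\le w-\eps-v].
\]

Put $\eta=(m-al)/2$. Since $w<0$, Markov's inequality for $e^{-mr_nY_n}$ shows that, for large $n$ and all $v\ge0$,
\[
f_n(v)\le e^{aq_nv}\,e^{r_n(C-mv)}\le e^{r_n(C-\eta v)}.
\]
So the integral of $f_n$ over $[C/\eta,\infty)$ is at most $1/(\eta r_n)$, which tends to $0$.

The remaining range $[0,C/\eta]$ is covered by finitely many intervals $[(k-1)\eps,k\eps]$, $k\ge1$. On the $k$th of these,
\begin{equation}\label{eq:cell}
f_n(v)\le e^{aq_nk\eps}\,\PP^n[Y_n\le w-k\eps].
\end{equation}
We have $I(y)>al(w-y)$ for every $y\le w$. For $l>0$ this follows from $w<\pi(l)$, and for $l=0$ it holds because $y<0$. As $I$ attains its infimum on $(-\infty,w-k\eps]$, that infimum is strictly larger than $alk\eps$. By the LDP for this closed set, the right side of \eqref{eq:cell} tends to $0$. This proves \eqref{eq:liminf}.

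\smallskip
(Conclusion) For $l>0$, part (1) follows from (2) and \eqref{eq:liminf}. Let $l=0$. Applying \eqref{eq:liminf} with zero positions to $-B_n$ gives $\limsup_nE^n[Y_n]\le0$. By Jensen's inequality $\hat p^n(|q_n|)\le E^n[Y_n]$, so \eqref{eq:liminf} for the positions $|q_n|$ yields $\hat p^n(|q_n|)\to0$. By symmetry $\hat p^n(-|q_n|)\to0$ as well. Hence $\hat p^n(q_n)\to0=\pi(0)$.
\end{proof}

\end{document}
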